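\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Independence of the Inner Product]{Cuntz-Pimsner Algebras are Independent of the Inner Product}
\author{Claude}
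\date{Autonomous unpublished manuscript}


\begin{abstract}
The $C^*$-algebra of a topological quiver is constructed using a family of Radon measures on the fibers of the range map. We prove that, up to gauge-equivariant isomorphism, it does not depend on these measures. This follows from a theorem about arbitrary separable $C^*$-correspondences: if two of them are isomorphic as Banach bimodules, or more generally have approximately similar inner products, then their Toeplitz algebras are gauge-equivariantly isomorphic, and so are all of their relative Cuntz-Pimsner algebras. No simplicity, nuclearity, or dimension hypothesis is needed. By choosing the measures suitably we obtain topological graph models, and hence \'etale groupoid models, for many quivers with branch points or continuous fibers. We also construct a branched covering whose $C^*$-algebra is not isomorphic to that of any topological graph.
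\end{abstract}

\maketitle

\section{Introduction}

Pimsner's construction \cite{Pim} has become the standard way of attaching a $C^*$-algebra to an irreversible or multivalued dynamical system. Its input is a bimodule with an inner product. The bimodule is usually dictated by the dynamics, but the inner product has to be chosen. For the topological graphs of Katsura \cite{Kat1} the relevant map is a local homeomorphism, and one can simply sum over its fibers. This fails at a branch point. Deaconu and Muhly \cite{DM} responded by removing the branch points, while Kajiwara and Watatani \cite{KW1, KW2} kept them and introduced weights. Exel's crossed product by an endomorphism \cite{Exe} similarly requires the choice of a transfer operator.

Topological quivers, which were introduced by Muhly and Solel \cite{MS} and studied systematically by Muhly and Tomforde \cite{MT}, make this choice part of the data. A topological quiver $\Q = (E^0,E^1,r,s,\lambda)$ has locally compact spaces of vertices and edges, a continuous source map $s$, a continuous open range map $r$, and a continuous family of measures $\lambda_v$ with $\supp \lambda_v = r^{-1}(v)$. Such a family always exists \cite{Bln}, and as Muhly and Tomforde point out, it is not unique. Nevertheless, their descriptions of the gauge-invariant ideals of $C^*(\Q)$ and of its simplicity make no reference to $\lambda$. Their work therefore leaves two basic questions open. Is $C^*(\Q)$ itself determined by $(E^0,E^1,r,s)$? And to what extent do quiver algebras differ from the algebras of topological graphs, for which groupoid models are available \cite{Yee}?

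The first question has a familiar answer in two situations. If $r$ is a local homeomorphism, any two families of measures differ by a continuous density, and the correspondences are unitarily equivalent (see \cite{BKL} for the resulting groupoid picture in the case of transfer operators). If the algebras are purely infinite and simple, one can compare them by computing $K$-theory and applying the Kirchberg-Phillips Theorem \cite{Phi}, as Kumjian did for the Cuntz-Pimsner algebras in \cite{Kum}. In general, however, the correspondence does remember the measures. Dor-On \cite{Dor} showed that changing finitely many weight functions can change its unitary equivalence class, and with it the isometric isomorphism class of its tensor algebra, without changing the underlying Banach bimodule.

The tent map shows what is involved. Let $E^0=E^1=[0,1]$, let $s$ be the identity, and let $r(x) = 1-|2x-1|$. Every continuous function $c : [0,1) \to (0,1)$ gives a permissible family of measures
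$$\lambda_v = c(v)\,\delta_{v/2} + (1-c(v))\,\delta_{1-v/2} \quad (v<1), \qquad \lambda_1 = \delta_{1/2}.$$
For $c \equiv 1/2$ we obtain the correspondence of Kajiwara and Watatani, which is indecomposable as a bimodule. If instead $c(v) \to 1$ as $v \to 1$, the second sheet fades out at the branch point. The correspondence then splits as a direct sum, and it is the correspondence of a topological graph with edge space $[0,1/2] \sqcup (1/2,1]$. An isomorphism between the two $C^*$-algebras cannot come from a map of bimodules. If one exists, it gives a groupoid model in which the branch point has not been removed.

We shall show that such isomorphisms always exist. The main result, Theorem~\ref{main-thm}, concerns a bimodule over an arbitrary separable $C^*$-algebra. It states that two inner products which are each bounded by a multiple of the other give gauge-equivariantly isomorphic Toeplitz and Cuntz-Pimsner algebras. Thus \emph{the Cuntz-Pimsner algebra of a separable $C^*$-correspondence depends only on the underlying Banach bimodule}. The theorem also covers a weaker relation, approximate similarity, which allows for mutually singular measures. We deduce that \emph{the $C^*$-algebra of every topological quiver, together with its gauge action, is independent of $\lambda$}. Likewise, the algebra of a Markov operator \cite{IMV, Kwa} depends only on the supports of its transition probabilities.

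This gives a method for attacking the second question. We prove that $C^*(\Q)$ is a topological graph algebra whenever $E^0$ is totally disconnected or $r$ is a submersion. The same holds for the Kajiwara-Watatani algebras of all self-similar sets, and of all polynomials acting on connected, locally connected Julia sets. (Thomsen \cite{Tho} has attached a groupoid to every rational map by a different construction; our groupoids model the Cuntz-Pimsner algebras themselves.) Some hypothesis is necessary, since we also find a branched covering of finite complexes whose algebra is not a topological graph algebra. We do not decide whether a rational map on the whole sphere has a topological graph model.

The proofs do not use classification theory. They rest on the fact that a path of Toeplitz representations which always moves orthogonally to itself is approximately implemented by gauge-invariant unitaries. Several of our tools are borrowed. Spreading a rotation slowly along a shift is the idea of Berg's technique \cite{Ber}, and we combine it with quasicentral approximate units \cite{Arv}. Our method of carrying vectors along a path of inner products is modeled on Kato's adiabatic transport \cite{Kato}, and the isomorphisms are produced by versions of Elliott's intertwining argument \cite{Ell}. We also mention that when there is no left action, boundedly isomorphic countably generated Hilbert modules are unitarily equivalent by work of Brown \cite{Bro}. Dor-On's examples show that this is false for correspondences, so that the isomorphism appears only after one passes to the $C^*$-algebras.

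The plan of the paper is the following. In \S\ref{prelim-sec} we fix terminology and reduce the problem to Toeplitz algebras. In \S\ref{horiz-sec} we prove the result on orthogonally moving paths. We treat similar correspondences in \S\ref{similar-sec} and obtain the main theorem in \S\ref{approx-sec}. In \S\ref{quiver-sec} we apply it to topological quivers, Markov operators, and Exel crossed products, and in \S\ref{model-sec} we take up topological graph models.

\medskip

\noindent \textbf{Notation and Conventions:} Throughout, $A$ is a separable $C^*$-algebra and all correspondences are over $A$. Left actions need not be injective or nondegenerate, and we write either $\phi(a)\xi$ or $a\xi$. A \emph{module map} is a linear map which respects the right action; it need not be adjointable. Locally compact spaces are Hausdorff and second countable. We follow \cite{Lan} for Hilbert modules, and \cite{MT} for the roles of $r$ and $s$.

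\section{Preliminaries} \label{prelim-sec}

\begin{definition}
Let $M$ be a complex vector space which is an $A$-bimodule. An \emph{inner product} on $M$ is a sesquilinear map $p : M \times M \to A$, linear in the second variable, such that
$$p(\xi,\eta a) = p(\xi,\eta)a, \qquad p(a\xi,\eta) = p(\xi,a^*\eta), \qquad p(\xi,\xi) \geq 0.$$
Dividing by the null vectors and completing gives a $C^*$-correspondence $X_p$, and we use the same symbol for an element of $M$ and its image in $X_p$. We call $p$ \emph{separable} if $X_p$ is separable. We write $p \leq q$ if $p(\xi,\xi) \leq q(\xi,\xi)$ for all $\xi$. The set of inner products on $M$ is given the topology of pointwise norm convergence.
\end{definition}

\begin{definition} \label{similar-def}
Two inner products $p$ and $q$ on $M$ are \emph{similar} if $C^{-1}p \leq q \leq Cp$ for some $C \geq 1$. They are \emph{approximately similar} if there are sets of inner products $\mathcal{S}_p \ni p$ and $\mathcal{S}_q \ni q$ with the same closure, such that every member of $\mathcal{S}_p$ is similar to $p$ and every member of $\mathcal{S}_q$ is similar to $q$.
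\end{definition}

A bounded module map $v$ between Hilbert $A$-modules satisfies $\langle v\xi,v\xi\rangle \leq \|v\|^2 \langle \xi,\xi\rangle$ by \cite[Theorem~2.8]{Pas}. Applying this to the vectors $\sum_k \xi_k a_k$ gives the matrix inequality
\begin{equation} \label{paschke}
[\langle v\xi_k,v\xi_l\rangle] \leq \|v\|^2\, [\langle \xi_k,\xi_l\rangle].
\end{equation}
In particular, two correspondences are isomorphic as Banach bimodules precisely when they come from similar inner products on one bimodule.

\subsection{Toeplitz algebras}

We write $(\psi,\pi)$ for the universal Toeplitz representation of a correspondence $X$ in its Toeplitz algebra $\TT_X$, and we set $\TT_p := \TT_{X_p}$. The maps $\psi^{\otimes n} : X^{\otimes n} \to \TT_X$ and $\pi^{(n)} : \K(X^{\otimes n}) \to \TT_X$ have their usual meaning. We let $J(X) := \phi^{-1}(\K(X))$ and
$$\Delta_X(a) := \pi(a) - \pi^{(1)}(\phi(a)) \qquad \text{for } a \in J(X).$$
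For an ideal $K \subseteq J(X)$, the relative Cuntz-Pimsner algebra $\OO(K,X)$ is the quotient of $\TT_X$ by the ideal generated by $\Delta_X(K)$. The Cuntz-Pimsner algebra $\OO_X$ is the case $K = J_X := J(X) \cap (\ker\phi)^\perp$.

The algebra $\TT_X$ acts faithfully on the Fock module $A \oplus X \oplus X^{\otimes 2} \oplus \cdots$ (see \cite{Pim, FR, Kat2}). Let $\TT_X^n$ be the $n$-th spectral subspace of the gauge action, and let $\I_X$ be the closed span of the algebras $\pi^{(n)}(\K(X^{\otimes n}))$ with $n \geq 1$. Then $\I_X$ is an ideal in $\TT^0_X$, and $\TT_X^0$ is the vector space direct sum of $\pi(A)$ and $\I_X$. Since $\I_X$ is also the closed span of the sets $\TT_X^n(\TT_X^n)^*$ with $n \geq 1$, every gauge-equivariant isomorphism $\TT_X \to \TT_Y$ carries $\I_X$ onto $\I_Y$. We write $\UU(X)$ for the group of unitaries of the form $1+k$, with $k \in \I_X$, in the unitization of $\TT_X$.

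\begin{definition}
An isomorphism $\Theta : \TT_X \to \TT_Y$ is \emph{admissible} if it is gauge-equivariant and $\Theta(\pi(a)) - \pi(a) \in \I_Y$ for all $a \in A$.
\end{definition}

Inverses and compositions of admissible isomorphisms are admissible, and so is $\Ad u$ for $u \in \UU(X)$.

\begin{lemma} \label{descent}
If $\Theta : \TT_X \to \TT_Y$ is admissible, then $J(X)=J(Y)$ and $\Theta \circ \Delta_X = \Delta_Y$. Hence $\Theta$ induces a gauge-equivariant isomorphism $\OO(K,X) \cong \OO(K,Y)$ for every ideal $K \subseteq J(X)$.
\end{lemma}

\begin{proof}
Let $N_X := \{ b \in \TT_X^0 : b\,\TT_X^1 = 0\}$. An element of $\TT_X^0$ lies in $N_X$ exactly when it vanishes on $X^{\otimes n}$ for all $n \geq 1$. Thus $\Delta_X(J(X)) \subseteq N_X$. Conversely, let $b = \pi(a)+k \in N_X$ with $k \in \I_X$. Since $k$ acts on $X$ as a compact operator, we have $a \in J(X)$. Then $b$ and $\Delta_X(a)$ agree on the Fock module, so $b = \Delta_X(a)$.

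Now $\Theta(N_X)=N_Y$. For $a \in J(X)$, the element $\Theta(\Delta_X(a))$ therefore lies in $N_Y \cap (\pi(a)+\I_Y)$. It follows that $a \in J(Y)$ and that this element is $\Delta_Y(a)$. The reverse inclusion follows by considering $\Theta^{-1}$.
\end{proof}

\subsection{Approximate representations}

Let $\WW$ be the free nonunital $*$-algebra on the set $A \sqcup M$. We call the elements of $A \sqcup M$ \emph{letters}. Given a correspondence $Y$ and a module map $w : M \to Y$, we write $x(w) \in \TT_Y$ for the result of substituting $\pi(a)$ for each letter $a$, and $\psi(w\xi)$ for each letter $\xi$, in $x \in \WW$. When $w$ is the canonical map $M \to X_p$ we write $x(p)$.

For a net of $C^*$-algebras $B_i$, let $(B_i)_\infty$ be the $C^*$-algebra of eventually bounded nets modulo null nets. Its norm is $\limsup_i \|b_i\|$.

\begin{lemma} \label{net-lemma}
Let $p$ be an inner product on $M$, and let $w_i : M \to Y_i$ be a net of module maps such that $\langle w_i\xi,w_i\eta\rangle \to p(\xi,\eta)$ and $\|w_i(a\xi)-aw_i\xi\| \to 0$ for all $a$, $\xi$, and $\eta$. Then there is a homomorphism $\TT_p \to (\TT_{Y_i})_\infty$ which sends $x(p)$ to the class of $(x(w_i))_i$ for every $x \in \WW$. In particular, $p \mapsto \|x(p)\|$ is upper semicontinuous.
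\end{lemma}

\begin{proof}
The classes of $(\psi(w_i\xi))_i$ and $(\pi(a))_i$ define a Toeplitz representation of $X_p$. For the last claim, take a net $p_i \to p$ and the canonical maps $M \to X_{p_i}$.
\end{proof}

\section{Horizontal Paths of Toeplitz Representations} \label{horiz-sec}

In this section we fix an inner product $p$ on $M$ and write $X := X_p$. We first show that an infinitesimal motion of a Toeplitz representation in an orthogonal direction is approximately inner. It will be important that the implementing element is given by a formula which does not depend on the representation.

\begin{definition} \label{tangent-def}
Let $(\psi,\pi)$ be any Toeplitz representation of $X$ in a $C^*$-algebra $B$. A \emph{horizontal tangent} to $(\psi,\pi)$ is a linear map $\tau : M \to B$ such that
$$\tau(a\xi) = \pi(a)\tau(\xi), \qquad \tau(\xi a) = \tau(\xi)\pi(a), \qquad \psi(\xi)^*\tau(\eta)=0,$$
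and such that $[\tau(\xi_k)^*\tau(\xi_l)] \leq [\pi(p(\xi_k,\xi_l))]$ for all finite families $\xi_k$ in $M$.
\end{definition}

By a \emph{formula} we mean a formal linear combination $y$ of expressions
$$\psi(\xi_1)\cdots\psi(\xi_{n-1})\,\tau(\xi_n)\,\psi(\eta_n)^*\cdots\psi(\eta_1)^* \qquad (n \geq 1,\ \xi_k,\eta_k \in M).$$

\begin{lemma} \label{exact-lemma}
For every finite set $F$ of letters and every $\epsilon>0$ there is a formula $y$ with the following property. For every Toeplitz representation $(\psi,\pi)$ of $X$ and every horizontal tangent $\tau$ to it, the element $k := y-y^*$ satisfies
$$\|[k,\pi(a)]\| < \epsilon \quad \text{ and } \quad \|[k,\psi(\xi)]-\tau(\xi)\| < \epsilon \qquad \text{for } a,\xi \in F.$$
\end{lemma}

\begin{proof}
We first choose $y$. Pick $m$ so that $2\|\xi\|/\sqrt m < \epsilon/2$ for $\xi \in F$, and let $\delta := \epsilon/4m$. Let $T_\xi$ denote the creation operator on $\bigoplus_{n \geq 1} X^{\otimes n}$. The compact operators on this module have an approximate unit which is quasicentral for the adjointable operators \cite{Arv}. The diagonal blocks of a suitable member of it are self-adjoint contractions $e_n \in \K(X^{\otimes n})$, for $1 \leq n \leq m$, such that
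\begin{equation} \label{qc}
\|e_1\xi-\xi\|<\delta, \qquad \|[e_n,\phi(a)]\|<\delta, \qquad \|e_{n+1}T_\xi - T_\xi e_n\|<\delta \quad (n<m)
\end{equation}
for $a,\xi \in F$. After a small perturbation, we may assume that each $e_n$ is a finite sum of rank-one operators $\theta_{x,x'}$ with $x$ and $x'$ elementary tensors of elements of $M$. Define
$$\tau_n(\xi_1 \otimes\cdots\otimes \xi_n) := \psi(\xi_1)\cdots\psi(\xi_{n-1})\tau(\xi_n), \qquad \kappa(\theta_{x,x'}) := \tau_n(x)\,\psi^{\otimes j}(x')^*$$
for elementary tensors $x \in X^{\otimes n}$ and $x' \in X^{\otimes j}$ with $n,j \geq 1$. Our formula is
$$y := \sum_{n=1}^m c_n\,\kappa(e_n), \qquad \text{where } c_n := \frac{m+1-n}{m}.$$

Now fix $(\psi,\pi)$ and $\tau$. We check that $\kappa$ extends to a linear contraction on each $\K(X^{\otimes j},X^{\otimes n})$. For $n \geq 2$, let $x_k = z_k \otimes \xi_k$ with $z_k \in X^{\otimes(n-1)}$, and factor the positive matrix $[\langle z_k,z_l\rangle]$ as $[\sum_i b_{ik}^*b_{il}]$ with $b_{ik} \in A$. Then
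$$[\tau_n(x_k)^*\tau_n(x_l)] = \sum_i \, [\tau(b_{ik}\xi_k)^*\tau(b_{il}\xi_l)] \leq [\pi(\langle x_k,x_l\rangle)].$$
For $n=1$ this inequality is part of Definition~\ref{tangent-def}. Hence $\tau_n$ extends to a linear contraction on $X^{\otimes n}$, and the inequality holds for all $x_k \in X^{\otimes n}$. It follows that $\kappa(S)^*\kappa(S) \leq \pi^{(j)}(S^*S)$ for every finite sum $S$ of rank-one operators, which proves the claim.

By checking on rank-one operators, we find that for $S \in \K(X^{\otimes n})$,
$$[\kappa(S),\pi(a)] = \kappa([S,\phi(a)]), \qquad \psi(\xi)\kappa(S) = \kappa(T_\xi S), \qquad \kappa(S)\psi(\xi)^* = \kappa(ST_\xi^*),$$
and also
$$\kappa(S)\psi(\xi) = \begin{cases} \tau_1(S\xi) & \text{if } n=1 \\ \kappa(ST_\xi) & \text{if } n \geq 2, \end{cases} \qquad \psi(\xi)^*\kappa(S) = \begin{cases} 0 & \text{if } n=1 \\ \kappa(T_\xi^*S) & \text{if } n\geq 2. \end{cases}$$
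Put $z := \frac1m \sum_{n=1}^m \kappa(e_n)$. We have $c_1=1$ and $c_{n+1}-c_n = -1/m$, where $c_{m+1}=0$. These identities, together with \eqref{qc} and its adjoint, therefore give
$$\|y\psi(\xi)-\psi(\xi)y-\tau(\xi)+\psi(\xi)z\| \leq m\delta, \qquad \|\psi(\xi)^*y - y\psi(\xi)^* + z\psi(\xi)^*\| \leq m\delta.$$
They also give $\|[y,\pi(a)]\|<m\delta$ and $\|[y,\pi(a^*)]\|<m\delta$, so that $\|[k,\pi(a)]\| < \epsilon$.

Finally, $\tau(M)^*\psi(M)=0$ implies that $\tau_n(x)^*\tau_{n'}(x')=0$ whenever $n<n'$. Thus $\kappa(e_n)^*\kappa(e_{n'})=0$ for $n \neq n'$, and so $\|z\| \leq 1/\sqrt m$. Consequently
$$\|[k,\psi(\xi)]-\tau(\xi)\| \leq 2m\delta + 2\|\xi\|/\sqrt m < \epsilon. \qedhere$$
\end{proof}

\begin{definition} \label{horiz-def}
Let $G$ be a finite set of letters and let $\delta>0$. A pair of module maps $w,v : M \to Y$ into a correspondence $Y$ is \emph{$(G,\delta)$-horizontal for $p$} if the following hold for all $a,\xi,\eta \in G$:
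\begin{enumerate}
\item[(H1)] $\|w(a\xi)-aw\xi\| \leq \delta$ and $\|v(a\xi)-av\xi\| \leq \delta$;
\item[(H2)] $\|\langle w\xi,w\eta\rangle - p(\xi,\eta)\| \leq \delta$;
\item[(H3)] $\|\langle w\xi,v\eta\rangle\| \leq \delta$;
\item[(H4)] $[\langle v\xi,v\eta\rangle] \leq [p(\xi,\eta)] + \delta 1$, as matrices indexed by $G \cap M$.
\end{enumerate}
\end{definition}

\begin{theorem} \label{horiz-thm}
For every finite set $F$ of letters and every $\epsilon>0$ there exist $G$ and $\delta$ with the following property. Let $Y$ be any correspondence, and let $w_t : M \to Y$, for $t \in [0,1]$, be module maps such that the paths $t \mapsto w_t\xi$ are continuous and piecewise $C^1$ with respect to a common partition. Suppose that $L : (0,1) \to (0,\infty)$ is integrable, and that $(w_t, \dot w_t/L(t))$ is $(G,\delta)$-horizontal for $p$ for all but finitely many $t$. Then there exists $u \in \UU(Y)$ with
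$$\|u\,x(w_0)\,u^* - x(w_1)\| \leq \epsilon \int_0^1 L(t)\,dt \qquad \text{for } x \in F.$$
\end{theorem}

\begin{proof}
Let $y$ be the formula given by Lemma~\ref{exact-lemma} for $F$ and $\epsilon/2$. For module maps $w,v : M \to Y$, let $k(w,v) \in \I_Y$ be obtained from $y-y^*$ by substituting $\psi\circ w$ for $\psi$ and $\psi \circ v$ for $\tau$. It is skew-adjoint and real-linear in $v$. We claim that for some $G$ and $\delta$, every $(G,\delta)$-horizontal pair satisfies
\begin{equation} \label{approx-inner}
\|[k(w,v),\pi(a)]\| \leq \epsilon, \qquad \|[k(w,v),\psi(w\xi)]-\psi(v\xi)\| \leq \epsilon \qquad (a,\xi \in F).
\end{equation}
If not, choose a counterexample $w_i,v_i : M \to Y_i$ for each $i=(G,\delta)$, and direct these indices by increasing $G$ and decreasing $\delta$. By (H1) and (H2), the maps $\psi \circ w_i$ define a Toeplitz representation of $X$ in $(\TT_{Y_i})_\infty$. By (H1), (H3), and (H4), the maps $\psi \circ v_i$ define a horizontal tangent to it. Lemma~\ref{exact-lemma} shows that the limit superior of each of the finitely many norms in \eqref{approx-inner} is less than $\epsilon/2$, which is a contradiction.

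Given a path as in the statement, put $k_t := k(w_t,\dot w_t)$. This is a bounded piecewise continuous path of skew-adjoint elements of $\I_Y$, so the solution of $\dot u_t = k_tu_t$ with $u_0=1$ lies in $\UU(Y)$. We have
\begin{align*}
\tfrac{d}{dt}\, u_t^*\pi(a)u_t &= -u_t^*\,[k_t,\pi(a)]\,u_t, \\
\tfrac{d}{dt}\, u_t^*\psi(w_t\xi)u_t &= u_t^*\big(\psi(\dot w_t\xi)-[k_t,\psi(w_t\xi)]\big)u_t.
\end{align*}
By \eqref{approx-inner}, both derivatives have norm at most $\epsilon L(t)$ when $a,\xi \in F$. Thus we may take $u := u_1$.
\end{proof}

\section{Similar $C^*$-correspondences} \label{similar-sec}

Throughout this section $p_0$ and $p_1$ are separable inner products with $C^{-1}p_0 \leq p_1 \leq Cp_0$. They have a common completion $X$, and we take $M = X$. Put
$$p_t := (1-t)p_0+tp_1, \qquad X_t := X_{p_t}, \qquad d := p_1-p_0, \qquad C_1 := e^{C^2/2} \geq C^2.$$
Note that $p_s \leq Cp_t$ for all $s,t \in [0,1]$. Unless we specify otherwise, bounds on the norms of vectors and operators are meant to hold in every $X_t$.

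If $d$ were represented by an operator $R(t)$ on $X_t$, then solving $\dot U = -\frac12 R(t)U$ would give a unitary equivalence of $X_0$ with $X_1$. In general there is no such operator, and we use an approximate substitute.

\begin{definition} \label{transport-def}
Let $G \subseteq A$ be finite, let $\Omega \subseteq X$ be compact, and let $\delta>0$. Let $R$ be a step function on $[0,1]$ whose values are bounded module maps on $X$. For $s \leq t$, let $U(t,s)$ be the solution of
$$\partial_tU(t,s) = -\tfrac12R(t)U(t,s), \qquad U(s,s)=1,$$
so that also $\partial_sU(t,s) = \frac12U(t,s)R(s)$. We call $(R,U)$ a \emph{$(G,\Omega,\delta)$-transport from $p_0$ to $p_1$} if the following hold whenever $0 \leq s \leq t \leq 1$:
\begin{enumerate}
\item[(T1)] $\|R(t)\| \leq C_1$ and $\|U(t,s)\| \leq C_1$.
\item[(T2)] $\|[R(t),\phi(a)]\| \leq \delta$ and $\|[U(t,s),\phi(a)]\| \leq \delta$ for $a \in G$.
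\item[(T3)] $\|p_t(\xi,R(t)\eta)-d(\xi,\eta)\| \leq \delta$ for $\xi,\eta \in U(t,s)\Omega$.
\item[(T4)] $\|p_t(U(t,s)\xi,U(t,s)\eta)-p_s(\xi,\eta)\| \leq \delta$ for $\xi,\eta \in \Omega \cup R(s)\Omega$.
\item[(T5)] If $0<t<1$ and $\xi_1,\ldots,\xi_n \in \Omega$, then
$$[p_t(R(t)\xi_k,R(t)\xi_l)] \leq \frac{4}{t(1-t)}\big([p_{1-t}(\xi_k,\xi_l)]+n\delta 1\big).$$
\end{enumerate}
\end{definition}

Condition (T5) will not be used until \S\ref{approx-sec}, where it matters that it does not involve $C$.

\begin{lemma} \label{transport-exists}
For all $G$, $\Omega$, and $\delta$ there is a $(G,\Omega,\delta)$-transport from $p_0$ to $p_1$.
\end{lemma}

\begin{proof}
Let $0<m<1$ and let $e \in \K(X_m)$ be a positive contraction. For $i=0,1$ the identity map $\iota_i : X_m \to X_i$ need not be adjointable. However, it has norm at most $\sqrt C$, and its composition with a rank-one operator is a rank-one operator, so $\iota_ie \in \K(X_m,X_i)$. Put
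$$P_i := (\iota_ie)^*(\iota_ie) \in \K(X_m), \qquad R_{m,e} := P_1-P_0.$$
Then $p_m(\xi,P_i\eta)=p_i(e\xi,e\eta)$ and $0 \leq P_i \leq C$. Thus, with norms computed in $X_m$,
\begin{equation} \label{R-props}
\begin{gathered}
p_m(\xi,R_{m,e}\eta) = d(e\xi,e\eta), \\
\|R_{m,e}\| \leq C, \qquad \|[R_{m,e},\phi(a)]\| \leq 2C\,\|[e,\phi(a)]\|.
\end{gathered}
\end{equation}
Moreover $(1-m)P_0+mP_1 = e^2 \leq 1$, and hence
\begin{equation} \label{R-square}
R_{m,e}^2 \leq 2P_0^2+2P_1^2 \leq \frac{2P_0}{1-m}+\frac{2P_1}{m}.
\end{equation}

Fix a large integer $N$. The constants implicit in $O(\cdot)$ below depend only on $C$ and $\sup_{\xi \in \Omega}\|\xi\|$. Let $t_j := j/N$ and $I_j := [t_{j-1},t_j)$, with $1$ adjoined to $I_N$, and let $m_j$ be the midpoint of $I_j$. Suppose that $R$ has been defined on $[0,t_{j-1})$. The set
$$\Omega_j := \Omega \cup \{ U(t_{j-1},s)\zeta : 0 \leq s<t_{j-1},\ \zeta \in \Omega \cup R(s)\Omega \}$$
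is relatively compact. Using a quasicentral approximate unit, choose a positive contraction $e_j \in \K(X_{m_j})$ with $\|e_j\zeta-\zeta\| \leq 1/N$ for $\zeta \in \Omega_j$ and $\|[e_j,\phi(a)]\| \leq 1/N$ for $a \in G$. Define $R(t) := R_{m_j,e_j}$ for $t \in I_j$.

By \eqref{R-props} we have $\|R(t)\| \leq C^2$ in every $X_s$. This gives (T1), and it shows that the sets $\Omega_j$ are bounded independently of $N$. The commutators in (T2) are $O(1/N)$ by \eqref{R-props} and the identity
$$[U(t,s),\phi(a)] = -\tfrac12\int_s^t U(t,t')\,[R(t'),\phi(a)]\,U(t',s)\,dt'.$$

If $t \in I_j$, and if $\xi$ and $\eta$ lie within $O(1/N)$ of $\Omega_j$, then \eqref{R-props} gives
\begin{equation} \label{RN}
p_t(\xi,R(t)\eta) = d(\xi,\eta)+O(1/N).
\end{equation}
Since $U(t,s)=1+O(1/N)$ for $s \in I_j$, this applies to $U(t,s)\Omega$ for every $s \leq t$. So the error in (T3) is $O(1/N)$.

For (T4), let $\xi,\eta \in \Omega \cup R(s)\Omega$, and put $\xi_t := U(t,s)\xi$ and $\eta_t := U(t,s)\eta$. Then
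$$\tfrac{d}{dt}\,p_t(\xi_t,\eta_t) = d(\xi_t,\eta_t)-\tfrac12p_t(\xi_t,R(t)\eta_t)-\tfrac12p_t(\eta_t,R(t)\xi_t)^*.$$
This is $O(1)$ on the interval $I_j$ containing $s$, which has length $1/N$. It is $O(1/N)$ on all later intervals by \eqref{RN}. Integrating shows that the error in (T4) is $O(1/N)$.

Finally, if $t \in I_j \cap (0,1)$, then $t \leq 2m_j$ and $1-t \leq 2(1-m_j)$. So \eqref{R-square} gives
$$[p_{m_j}(R(t)\xi_k,R(t)\xi_l)] \leq \frac{4}{t(1-t)}\,[p_{1-t}(e_j\xi_k,e_j\xi_l)].$$
Replacing $m_j$ by $t$ on the left, and removing $e_j$ on the right, changes each matrix entry by $O(1/N)$. Thus all five conditions hold once $N$ is large enough.
\end{proof}

We direct the triples $i=(G,\Omega,\delta)$ by increasing $G$ and $\Omega$ and decreasing $\delta$. For each $i$ we fix an $i$-transport from $p_0$ to $p_1$, and we let $W_i := U(1,0) : X_0 \to X_1$. Interchanging $p_0$ and $p_1$ gives maps $W_i' : X_1 \to X_0$. The round trip $W_j'W_i$ need not be close to the identity, but the next lemma shows that it is approximately inner.

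\begin{lemma} \label{round-trip}
For every finite set $F$ of letters,
$$\lim_i\ \limsup_j\ \inf_{u \in \UU(X_0)}\ \max_{x \in F}\ \|u\,x(W_j'W_i)\,u^*-x(p_0)\| = 0.$$
\end{lemma}

\begin{proof}
Let $\epsilon>0$, and apply Theorem~\ref{horiz-thm} to $p_0$, $F$, and $\epsilon/C_1^3$ to obtain $G$ and $\delta$. Let $\delta_1>0$, and let $(R,U)$ be the transport attached to any $i \geq (G \cap A, G\cap X,\delta_1)$. Write $\xi_t := U(t,0)\xi$, and let $\Omega'$ be the closure of
$$\{\xi_t,\ R(t)\xi_t : \xi \in G \cap X,\ 0 \leq t \leq 1\},$$
which is compact. Let $(R',U')$ be the transport from $p_1$ to $p_0$ attached to any $j \geq (G \cap A,\Omega',\delta_1)$. It satisfies Definition~\ref{transport-def} with $p_t$ replaced by $p_{1-t}$ and $d$ replaced by $-d$. Define $w_t : X \to X_0$ by
$$w_t := U'(1,1-t)\,U(t,0).$$
Then $w_0=1$, $w_1=W_j'W_i$, and
$$\dot w_t = -\tfrac12\,U'(1,1-t)\big(R'(1-t)+R(t)\big)U(t,0).$$

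We check that $(w_t,\dot w_t/C_1^3)$ is $(G,\delta)$-horizontal for $p_0$, provided that $\delta_1$ is small in terms of $C$, $G$, and $\delta$ alone. Condition (H1) follows from (T1) and (T2). Condition (H4) follows from \eqref{paschke}, because $\|\dot w_t\| \leq C_1^3$. For $\xi,\eta \in G \cap X$, two applications of (T4) give
$$p_0(w_t\xi,w_t\eta) \approx p_t(\xi_t,\eta_t) \approx p_0(\xi,\eta),$$
with total error at most $2\delta_1$. This is (H2). By (T4) for $U'$, followed by (T3) for both transports,
\begin{align*}
-2\,p_0(w_t\xi,\dot w_t\eta) &\approx p_t(\xi_t,R'(1-t)\eta_t)+p_t(\xi_t,R(t)\eta_t) \\
&\approx -d(\xi_t,\eta_t)+d(\xi_t,\eta_t) = 0,
\end{align*}
with total error at most $4\delta_1$. This is (H3). Theorem~\ref{horiz-thm}, with $L \equiv C_1^3$, now shows that the infimum in the statement is at most $\epsilon$ for all such $i$ and $j$.
\end{proof}

\begin{theorem} \label{similar-thm}
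Let $p_0$ and $p_1$ be similar separable inner products. Then there is an admissible isomorphism $\Theta : \TT_{p_0} \to \TT_{p_1}$. Furthermore, given a finite set $F$ of letters, $\epsilon>0$, and an index $i_*$, one can choose $\Theta$ and $i \geq i_*$ so that $\|\Theta(x(p_0))-x(W_i)\|<\epsilon$ for $x \in F$.
\end{theorem}

\begin{proof}
Write $B_n := \TT_{p_0}$ for even $n$ and $B_n := \TT_{p_1}$ for odd $n$. By (T2), (T4), and Lemma~\ref{net-lemma}, the maps $W_i$ define a homomorphism $B_0 \to (B_1)_\infty$. Lift it to a net of functions $\theta_i : B_0 \to B_1$ with $\theta_i(\pi(a))=\pi(a)$ and $\theta_i(\psi(\xi))=\psi(W_i\xi)$. Define $\theta_j' : B_1 \to B_0$ in the same way. We record three properties of these nets. Each also holds with the two nets interchanged.

First, the $\theta_i$ are pointwise asymptotically linear, multiplicative, and $*$-preserving, and $\limsup_i\|\theta_i(b)-\theta_i(b')\| \leq \|b-b'\|$.

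Second, for each $u \in \UU(X_0)$ there are $u_i \in \UU(X_1)$ with
\begin{equation} \label{push-unitary}
\|\theta_i(ubu^*)-u_i\theta_i(b)u_i^*\| \to 0 \qquad \text{for all } b \in B_0.
\end{equation}
Indeed, approximating $u-1$ by sums of the monomials that span $\I_{X_0}$ shows that $\|\theta_i(u-1)-k_i\| \to 0$ for some $k_i \in \I_{X_1}$. Then $1+k_i$ is asymptotically unitary, and for large $i$ we let $u_i$ be its polar part.

Third, for every finite set $S \subseteq B_0$,
\begin{equation} \label{round-all}
\lim_i\ \limsup_j\ \inf_{u \in \UU(X_0)}\ \max_{b \in S}\ \|u\,\theta_j'(\theta_i(b))\,u^*-b\| = 0.
\end{equation}
To see this, suppose that $\|b-x(p_0)\|<\delta$ with $x \in \WW$. Then $\|\theta_i(b)-x(W_i)\|<\delta$ for large $i$, and for each such $i$ we have $\|\theta'_j(\theta_i(b))-x(W_j'W_i)\|<\delta$ for large $j$. Now apply Lemma~\ref{round-trip} to the letters that occur in such approximations of the elements of $S$.

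Let $D_0$ and $D_1$ be countable dense $*$-subalgebras of $B_0$ and $B_1$ over $\mathbb{Q}(\sqrt{-1})$, each containing dense subsets of $\pi(A)$ and $\psi(X)$. Enumerate them, and put $\epsilon_n := 2^{-n-2}\epsilon$. For $n \geq 0$ we construct finite sets $S_n \subseteq B_n$ and functions $\alpha_n : B_n \to B_{n+1}$. Each $\alpha_n$ will be the composition of $\theta_{i_n}$ (for $n$ even) or $\theta'_{i_n}$ (for $n$ odd) with conjugation by a member of $\UU(X_1)$ or $\UU(X_0)$, respectively. We require the following, ignoring terms with negative subscripts.
\begin{enumerate}
\item[(a)] $S_n$ contains $S_{n-2}$, $\alpha_{n-1}(S_{n-1})$, and the first $n$ elements of $D_{n \bmod 2}$.
\item[(b)] On $S_n$, the map $\alpha_n$ preserves sums, products, adjoints, and multiplication by $\sqrt{-1}$ to within $\epsilon_n$, and $\|\alpha_n(b)-\alpha_n(b')\| \leq \|b-b'\|+\epsilon_n$.
\item[(c)] The limit superior in \eqref{round-all}, or in its counterpart for odd $n$, is less than $\epsilon_n$ for the index $i_n$ and the set $S_n$.
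\item[(d)] $\|\alpha_n(\alpha_{n-1}(b))-b\|<\epsilon_{n-1}$ for $b \in S_{n-1}$.
\end{enumerate}
Begin with $S_0 := \{x(p_0) : x \in F\}$ and $\alpha_0 := \theta_{i_0}$ for a sufficiently large $i_0 \geq i_*$. At stage $n$, first choose $S_n$ as in (a). Conditions (b) and (c) then hold for all large $i_n$, whichever unitary is used. By (c) at stage $n-1$ and \eqref{push-unitary}, for all large $i_n$ there is a unitary for which (d) holds.

For $b \in S_n$, comparing both $\alpha_{n+2}(b)$ and $\alpha_n(b)$ with $\alpha_{n+2}(\alpha_{n+1}(\alpha_n(b)))$ gives
$$\|\alpha_{n+2}(b)-\alpha_n(b)\| \leq \epsilon_n+\epsilon_{n+1}+\epsilon_{n+2}.$$
So the maps $\alpha_{2n}$ converge pointwise on $\bigcup_n S_{2n}$, and by (b) the limit extends to a homomorphism $\Theta : B_0 \to B_1$. It is within $3\epsilon_{2n}$ of $\alpha_{2n}$ on $S_{2n}$. The odd maps give $\Theta' : B_1 \to B_0$ in the same way, and (d) shows that $\Theta'$ is inverse to $\Theta$.

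Each $\alpha_{2n}$ maps $\psi(X)$ into $\TT_{X_1}^1$ and maps $\pi(a)$ into $\pi(a)+\I_{X_1}$. The same is then true of $\Theta$, so $\Theta$ is admissible. The last assertion holds with $i=i_0$, since $3\epsilon_0<\epsilon$.
\end{proof}

\section{Approximately Similar Inner Products} \label{approx-sec}

In order to pass to limits, we need to know that similar inner products which are pointwise close admit an isomorphism that hardly moves the generators. The estimate must be independent of the similarity constant.

\begin{proposition} \label{continuity}
Let $p$ be an inner product on $M$, let $F$ be a finite set of letters, and let $\epsilon>0$. There is an open neighborhood $V$ of $p$ with the following property. Whenever $p_0,p_1 \in V$ are similar and separable, there is an admissible isomorphism $\Lambda : \TT_{p_0} \to \TT_{p_1}$ with $\|\Lambda(x(p_0))-x(p_1)\|<\epsilon$ for $x \in F$.
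\end{proposition}

\begin{proof}
Apply Theorem~\ref{horiz-thm} to $p$, $F$, and $\epsilon/8$ to obtain $G$ and $\delta$. Let $n := |G \cap M|$ and $\delta_1 := \delta/4(n+1)$, and define
$$V := \{ q : \|q(\xi,\eta)-p(\xi,\eta)\|<\delta_1 \text{ for all } \xi,\eta \in G \cap M\}.$$
Let $p_0,p_1 \in V$ be similar and separable, and adopt the notation of \S\ref{similar-sec}. Since $V$ is convex, $p_t \in V$ for all $t$.

Let $(R,U)$ be the transport attached to an index $i \geq i_* := (G \cap A,G \cap M,\delta_2)$, where $\delta_2 \leq \delta_1$ is to be chosen. Define $w_t : M \to X_1$ by $w_t\xi := U(1,t)\xi$, so that $x(w_0)=x(W_i)$ and $x(w_1)=x(p_1)$. Put
$$L(t) := \frac{1}{\sqrt{t(1-t)}}, \qquad v_t := \frac{\dot w_t}{L(t)} = \frac{U(1,t)R(t)}{2L(t)}.$$
Then $L \geq 2$ and $\int_0^1L(t)\,dt<4$.

We claim that $(w_t,v_t)$ is $(G,\delta)$-horizontal for $p$. By (T1) and (T2), condition (H1) holds if $\delta_2$ is small enough in terms of $C$, $G$, and $\delta$. We fix such a $\delta_2$. Let $\xi,\eta \in G \cap M$. By (T4), $p_1(w_t\xi,w_t\eta)$ is within $\delta_2$ of $p_t(\xi,\eta)$, which is within $\delta_1$ of $p(\xi,\eta)$. This gives (H2). By (T4) and (T3), $2L(t)\,p_1(w_t\xi,v_t\eta)$ is within $2\delta_2$ of $d(\xi,\eta)$, which has norm less than $2\delta_1$. This gives (H3). Finally, (T4) and (T5) give
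\begin{align*}
[p_1(v_t\xi,v_t\eta)] &\leq \frac{1}{4L(t)^2}\big([p_t(R(t)\xi,R(t)\eta)]+n\delta_2 1\big) \\
&\leq [p_{1-t}(\xi,\eta)]+2n\delta_2 1 \ \leq\ [p(\xi,\eta)]+3n\delta_1 1,
\end{align*}
and this implies (H4).

By Theorem~\ref{similar-thm}, there are $i \geq i_*$ and an admissible $\Theta$ with $\|\Theta(x(p_0))-x(W_i)\|<\epsilon/2$ for $x \in F$. For this $i$, Theorem~\ref{horiz-thm} provides $u \in \UU(X_1)$ with $\|u\,x(W_i)\,u^*-x(p_1)\|<\epsilon/2$ for $x \in F$. We take $\Lambda := \Ad u \circ \Theta$.
\end{proof}

\begin{theorem}[Independence of the Inner Product] \label{main-thm}
Let $A$ be a separable $C^*$-algebra, and let $p$ and $q$ be approximately similar separable inner products on an $A$-bimodule. Then there is an admissible isomorphism $\TT_p \cong \TT_q$. Furthermore, $J(X_p)=J(X_q)$ and $J_{X_p}=J_{X_q}$, and there are gauge-equivariant isomorphisms
$$\OO_{X_p} \cong \OO_{X_q} \qquad \text{ and } \qquad \OO(K,X_p) \cong \OO(K,X_q)$$
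for every ideal $K \subseteq J(X_p)$. In particular, these conclusions hold for any two separable $C^*$-correspondences over $A$ which are isomorphic as Banach bimodules.
\end{theorem}

\begin{proof}
Let $\mathcal{S}_p$ and $\mathcal{S}_q$ be as in Definition~\ref{similar-def}. Put $(B_n,\mathcal{S}_n) := (\TT_p,\mathcal{S}_p)$ for odd $n$ and $(B_n,\mathcal{S}_n) := (\TT_q,\mathcal{S}_q)$ for even $n$. Fix dense sequences in $A$, $\TT_p$, and $\TT_q$. For $n \geq 1$ we construct inner products $q_n \in \mathcal{S}_n$, admissible isomorphisms $\Theta_n : \TT_{q_n} \to B_n$, increasing finite sets $D_n \subseteq \WW$, and decreasing open sets $V_n \ni q_n$. Writing $\rho_n(x) := \Theta_n(x(q_n))$ and $D_0 := \emptyset$, we require the following.
\begin{enumerate}
\item[(a)] $D_n$ contains the sums, products, and adjoints of elements of $D_{n-1}$, and their multiples by the first $n$ terms of an enumeration of $\mathbb{Q}(\sqrt{-1})$. It also contains the $n$-th term of the dense sequence in $A$, and every letter that occurs in one of its own elements.
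\item[(b)] Each of the first $n$ terms of the dense sequence in $B_n$ lies within $2^{-n}$ of $\rho_n(D_n)$.
\item[(c)] $\|x(q')\| \leq \|x(q_n)\|+2^{-n}$ for all $q' \in V_n$ and $x \in D_n$.
\item[(d)] For every $q' \in V_n \cap \mathcal{S}_n$ there is an admissible $\Lambda : \TT_{q'} \to \TT_{q_n}$ with $\|\Lambda(x(q'))-x(q_n)\|<2^{-n}$ for $x \in D_n$.
\item[(e)] $\|\rho_{n+2}(x)-\rho_n(x)\|<2^{-n}$ for $x \in D_n$.
\end{enumerate}

Start with $q_1 := p$ and $\Theta_1 := \mathrm{id}$. Suppose that $q_n$ and $\Theta_n$ are given. Since $\rho_n(\WW)$ is dense in $B_n$, we can choose $D_n$ satisfying (a) and (b). By Lemma~\ref{net-lemma}, and by Proposition~\ref{continuity} applied at $q_n$ to the letters in $D_n$, every sufficiently small open neighborhood $V_n$ of $q_n$ satisfies (c) and (d). Because $q_n$ lies in the closure of $\mathcal{S}_{n+1}$, we can choose $q_{n+1} \in V_n \cap \mathcal{S}_{n+1}$. If $n=1$, let $\Theta_2$ be any isomorphism given by Theorem~\ref{similar-thm}. If $n \geq 2$, then $q_{n+1} \in V_{n-1} \cap \mathcal{S}_{n-1}$. So (d) gives an isomorphism $\Lambda : \TT_{q_{n+1}} \to \TT_{q_{n-1}}$, and we put $\Theta_{n+1} := \Theta_{n-1} \circ \Lambda$. This ensures (e).

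The set $D := \bigcup_n D_n$ is a $*$-algebra over $\mathbb{Q}(\sqrt{-1})$. By (e), the limits
$$\rho(x) := \lim_n \rho_{2n+1}(x) \in \TT_p \qquad \text{ and } \qquad \sigma(x) := \lim_n \rho_{2n}(x) \in \TT_q$$
exist for $x \in D$. They define $*$-homomorphisms, which have dense range by (b) and (e). By (c) we have $\|x(q_{n+1})\| \leq \|x(q_n)\|+2^{-n}$ for large $n$, so the sequence $\|\rho_n(x)\| = \|x(q_n)\|$ converges. Hence $\|\rho(x)\|=\|\sigma(x)\|$, and $\rho(x) \mapsto \sigma(x)$ extends to an isomorphism $\Theta : \TT_p \to \TT_q$.

For letters $\xi,a \in D$, the elements $\rho(\xi)$ and $\sigma(\xi)$ have degree one, while $\rho(a) \in \pi(a)+\I_{X_p}$ and $\sigma(a) \in \pi(a)+\I_{X_q}$. These elements generate the two algebras, so $\Theta$ is gauge-equivariant. It therefore maps $\I_{X_p}$ onto $\I_{X_q}$, and since $D \cap A$ is dense in $A$, it is admissible.

Finally, $a$ lies in the kernel of the left action on $X_p$ if and only if $p(a\xi,a\xi)=0$ for all $\xi$. This condition passes to similar inner products and to pointwise limits, so the two left actions have the same kernel. The remaining assertions now follow from Lemma~\ref{descent}.
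\end{proof}

The theorem contains a Weyl-von Neumann Theorem for Hilbert modules.

\begin{corollary} \label{WvN}
If $p$ and $q$ are as in Theorem~\ref{main-thm}, then there is a unitary $U : X_p \to X_q$ of Hilbert $A$-modules with $U\phi(a)U^*-\phi(a) \in \K(X_q)$ for all $a \in A$.
\end{corollary}

\begin{proof}
Let $\Theta$ be admissible. An element $b \in \TT^1_{X_p}$ maps the summand $A$ of the Fock module into $X_p$. We have $\langle ba,b'a'\rangle = a^*ca'$, where $b^*b' \in \pi(c)+\I_{X_p}$. So $U(ba) := \Theta(b)a$ defines a unitary. The operator $U\phi(a)U^*$ is the restriction of $\Theta(\pi(a))$ to $X_q$, and $\I_{X_q}$ acts on $X_q$ by compact operators.
\end{proof}

\begin{remark}
If $\Theta(\pi(a))=\pi(a)$ for all $a$, then the unitary above is an equivalence of correspondences (compare the reconstruction theorem for topological graphs in \cite{FNS}). The tent map of the introduction therefore shows that the isomorphism of Toeplitz algebras cannot in general be made to fix the coefficient algebra.
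\end{remark}

\section{$C^*$-algebras associated to Topological Quivers} \label{quiver-sec}

Let $r,s : E^1 \to E^0$ be continuous maps between locally compact spaces. Put $A := C_0(E^0)$ and $M := C_c(E^1)$, with the actions $(a\xi b)(\alpha) := a(s(\alpha))\xi(\alpha)b(r(\alpha))$.

\begin{definition}
A \emph{system of measures} for $r$ is a family $\lambda = \{\lambda_v\}_{v \in E^0}$ of Radon measures on $E^1$ such that $\supp\lambda_v \subseteq r^{-1}(v)$, and such that $v \mapsto \lambda_v(f) := \int f\,d\lambda_v$ is continuous for every $f \in C_c(E^1)$. It defines an inner product on $M$ by
$$p_\lambda(\xi,\eta)(v) := \lambda_v(\overline{\xi}\eta).$$
\end{definition}

This inner product is separable, because $C_c(E^1)$ is separable in the inductive limit topology. If $r$ is open and $\supp\lambda_v = r^{-1}(v)$ for all $v$, then $\Q=(E^0,E^1,r,s,\lambda)$ is a \emph{topological quiver}, and $C^*(\Q)$ is by definition the Cuntz-Pimsner algebra of $X_{p_\lambda}$ \cite[\S3]{MT}.

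\begin{lemma} \label{measures-approx}
If $\lambda$ and $\mu$ are systems of measures for $r$ with $\supp\lambda_v = \supp\mu_v$ for all $v \in E^0$, then $p_\lambda$ and $p_\mu$ are approximately similar.
\end{lemma}

\begin{proof}
Let $H$ be the set of continuous functions $E^1 \to (0,\infty)$ which are bounded and bounded away from zero. We use the sets $\{p_{h\lambda} : h \in H\}$ and $\{p_{h\mu} : h \in H\}$ in Definition~\ref{similar-def}. The hypothesis is symmetric, and it is unchanged when $\mu$ is replaced by $h\mu$. So it suffices to show that $p_\mu$ lies in the closure of the first set.

Let $F \subseteq C_c(E^1)$ be finite and let $\epsilon>0$. Fix $g \geq 0$ in $C_c(E^1)$, independent of $\epsilon$, with $gf=f$ for $f \in F$. Using a partition of unity, write $g = \sum_{k=1}^n g_k$, where the $g_k \geq 0$ are nonzero and each $f \in F$ varies by at most $\epsilon$ on each $\supp g_k$. Choose $\alpha_k \in \supp g_k$. The functions $l_k(v) := \lambda_v(g_k)$ and $m_k(v) := \mu_v(g_k)$ lie in $C_c(E^0)$, and by hypothesis they have the same zero set. For $\delta>0$ put
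$$h := \delta+\sum_{k=1}^n g_k\cdot\Big(\frac{m_k}{l_k+\delta}\circ r\Big) \in H.$$
For $f \in F$ and $v \in E^0$ we then have
\begin{gather*}
\Big|\mu_v(f)-\sum_k f(\alpha_k)\,m_k(v)\Big| \leq \epsilon\,\mu_v(g), \\
\Big|\lambda_v(hf)-\delta\lambda_v(f)-\sum_k f(\alpha_k)\,\frac{m_k(v)\,l_k(v)}{l_k(v)+\delta}\Big| \leq \epsilon\,\mu_v(g).
\end{gather*}
As $\delta$ decreases to $0$, the function $m_kl_k/(l_k+\delta)$ increases pointwise to $m_k$, and by Dini's Theorem the convergence is uniform. Hence
$$\limsup_{\delta \to 0}\ \sup_v |\lambda_v(hf)-\mu_v(f)| \leq 2\epsilon\,\sup_v\mu_v(g).$$
Since $\epsilon$ is arbitrary, the lemma follows by taking $F$ to consist of products $\overline\xi\eta$.
\end{proof}

\begin{theorem}[Independence of the Measures] \label{quiver-thm}
Let $\Q=(E^0,E^1,r,s,\lambda)$ and $\Q'=(E^0,E^1,r,s,\mu)$ be topological quivers which differ only in their measures. Then there is a gauge-equivariant isomorphism $C^*(\Q) \cong C^*(\Q')$. The same holds for their Toeplitz algebras, and for their relative quiver algebras with respect to any open set of regular vertices.
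\end{theorem}

\begin{proof}
Combine Lemma~\ref{measures-approx} and Theorem~\ref{main-thm}.
\end{proof}

A positive linear map $P : C_0(V) \to C_0(V)$ has the form $(Pf)(v) = \int f\,dP_v$ for a family of measures $P_v$ on $V$. Its correspondence is the completion of $C_0(V) \odot C_0(V)$ for the inner product $\langle a \otimes b,a' \otimes b'\rangle = b^*P(a^*a')b'$ (see \cite{IMV, Kwa}).

\begin{corollary}
Up to gauge-equivariant isomorphism, the Cuntz-Pimsner algebra of a positive map $P$ on $C_0(V)$, and in particular of a Markov operator, depends only on the function $v \mapsto \supp P_v$.
\end{corollary}

\begin{proof}
Take $E^0 := V$ and $E^1 := V \times V$, let $s$ and $r$ be the two projections, and put $\lambda_v := P_v \times \delta_v$. Then $X_{p_\lambda}$ is the correspondence of $P$, so Lemma~\ref{measures-approx} and Theorem~\ref{main-thm} apply.
\end{proof}

\begin{example}[Exel Crossed Products]
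Let $\alpha$ be a unital endomorphism of a separable unital $C^*$-algebra $A$, and give $M := A$ the actions $a \cdot \xi \cdot b := a\xi\alpha(b)$. A transfer operator $L$ for $\alpha$ defines the inner product $p_L(\xi,\eta) := L(\xi^*\eta)$. Brownlowe and Raeburn \cite{BR} showed that Exel's crossed product $A \rtimes_{\alpha,L}\mathbb{N}$ is isomorphic to $\OO(K,X_{p_L})$, where $K = \overline{A\alpha(A)A} \cap J(X_{p_L}) = J(X_{p_L})$. Theorem~\ref{main-thm} therefore gives $A \rtimes_{\alpha,L_1}\mathbb{N} \cong A \rtimes_{\alpha,L_2}\mathbb{N}$ in each of the following cases.
\begin{enumerate}
\item $A$ is commutative, and the measures representing $L_1$ and $L_2$ have the same support at each point. Here Lemma~\ref{measures-approx} applies.
\item $L_1$ and $L_2$ are unital and have finite index, in the sense that there is $c>0$ with $\alpha(L_k(a)) \geq ca$ for all $a \geq 0$ and $k=1,2$. Here $L_1(a) = L_2(\alpha(L_1(a))) \geq cL_2(a)$, and by symmetry the two inner products are similar.
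\end{enumerate}
\end{example}

\section{Topological Graph Models} \label{model-sec}

A \emph{topological graph} $F=(F^0,F^1,r_F,s_F)$ is a topological quiver in which $r_F$ is a local homeomorphism and the measures are counting measures \cite{Kat1}. Its $C^*$-algebra $C^*(F)$ is the $C^*$-algebra of the boundary path groupoid of $F$ \cite{Yee}. This is a Hausdorff \'etale groupoid whose isotropy groups are subgroups of $\Z$. Theorem~\ref{quiver-thm} allows us to look for measures on a given quiver that turn its correspondence into that of a topological graph.

\begin{definition}
A \emph{resolution} of a topological quiver $\Q=(E^0,E^1,r,s,\lambda)$ is a locally compact space $F^1$ together with a continuous injection $j : F^1 \to E^1$, such that $r \circ j$ is a local homeomorphism and $j(F^1) \cap r^{-1}(v)$ is dense in $r^{-1}(v)$ for every $v \in E^0$.
\end{definition}

\begin{theorem} \label{model-thm}
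If $(F^1,j)$ is a resolution of $\Q$, then $C^*(\Q)$ is gauge-equivariantly isomorphic to the $C^*$-algebra of the topological graph $F := (E^0,F^1,r \circ j,s \circ j)$. In particular, $C^*(\Q)$ is the $C^*$-algebra of a Hausdorff \'etale groupoid.
\end{theorem}

\begin{proof}
Choose functions $g_n \in C_c(F^1)$ with $0 \leq g_n \leq 1$, each supported in an open set on which $r \circ j$ is injective, such that $g := \sum_n 2^{-n}g_n$ is strictly positive. Put
$$\mu_v := \sum_{r(j(\beta))=v} g(\beta)\,\delta_{j(\beta)}.$$
For $f \in C_c(E^1)$, the function $v \mapsto \mu_v(f)$ is a uniformly convergent sum of continuous functions. Moreover $\supp\mu_v = r^{-1}(v)$. By Theorem~\ref{quiver-thm} we may therefore assume that $\lambda=\mu$.

The correspondence $X(F)$ consists of the continuous functions $\zeta$ on $F^1$ for which $v \mapsto \sum_{r(j(\beta))=v}|\zeta(\beta)|^2$ lies in $C_0(E^0)$ \cite[\S1]{Kat1}. So $\xi \mapsto g^{1/2}\cdot(\xi \circ j)$ extends to a bimodule map $X_{p_\mu} \to X(F)$ which preserves inner products. Since $j$ is injective and $C_c(E^1)$ is dense in $L^2(\mu_v)$, its range is dense in every fiber of $X(F)$. By a partition of unity argument, a closed submodule with this property is the whole module. Thus $X_{p_\mu}$ and $X(F)$ are unitarily equivalent.
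\end{proof}

A \emph{local section} of $r$ is a continuous map $\sigma : U \to E^1$, defined on an open set $U \subseteq E^0$, with $r \circ \sigma = \mathrm{id}$. We call $r$ a \emph{submersion} if every edge has an open neighborhood of the form $U \times Z$, with $U \subseteq E^0$ open, on which $r$ is the projection. Fiber bundles and smooth submersions are examples.

\begin{proposition} \label{resolutions}
A topological quiver has a resolution in each of the following cases:
\begin{enumerate}
\item $r$ has countably many local sections, with clopen domains, whose values are dense in every fiber;
\item $E^0$ is totally disconnected;
\item $r$ is a submersion;
\item there are only finitely many edges at which $r$ fails to be a local homeomorphism, and each of them lies in the image of a local section.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E^1_{\mathrm{et}}$ be the open set of edges at which $r$ is a local homeomorphism.

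(1) Let $\sigma_n : U_n \to E^1$ be the given sections. Remove from $U_n$ the closed sets $\{v \in U_k \cap U_n : \sigma_k(v)=\sigma_n(v)\}$ for $k<n$. Let $F^1$ be the disjoint union of the remaining open sets, and let $j$ be given by the $\sigma_n$.

(2) Let $O \subseteq E^1$ be open and let $U \subseteq r(O)$ be compact and open. The space $O$ is completely metrizable, and $v \mapsto r^{-1}(v) \cap O$ is a lower semicontinuous map from $U$ to the nonempty closed subsets of $O$. Since $U$ is zero-dimensional, this map has a continuous selection by Michael's theorem \cite{Mic}. Letting $O$ run through a countable base, and $U$ through a countable cover of $r(O)$, reduces us to (1).

(3) Choose a countable base of nonempty open boxes $U \times Z$ for $E^1$, and write each $U$ as a countable union of compact sets. This gives a sequence of boxes $U_n \times Z_n$ and compact sets $K_n \subseteq U_n$. It suffices to arrange that $j(F^1)$ meets $\{v\} \times Z_n$ for all $n$ and all $v \in K_n$. We take $F^1$ to be the disjoint union of $E^1_{\mathrm{et}}$ and the domains of certain local sections. Finitely many of these are chosen at each stage $n$, and each extends continuously to the compact closure of its domain.

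If $Z_n$ has an isolated point $z$, then $U_n \times \{z\} \subseteq E^1_{\mathrm{et}}$ and nothing is needed. Otherwise $U_n \times Z_n$ is disjoint from $E^1_{\mathrm{et}}$, and every nonempty open subset of $Z_n$ is infinite. The extended images of the earlier sections form a compact set $\Gamma$ which is finite in each fiber. So for each $v \in K_n$ there are an open neighborhood $U_v$ of $v$ with compact closure in $U_n$, and a nonempty open set $Z_v \subseteq Z_n$, such that $U_v \times Z_v$ misses $\Gamma$. Cover $K_n$ by finitely many of the $U_v$, choose distinct points $z_v \in Z_v$ for them, and add the constant sections $U_v \to U_v \times \{z_v\}$. All the images are pairwise disjoint, so $j$ is injective.

(4) For each exceptional edge $c$, let $S_c$ be the image of a local section which contains $c$ and no other exceptional edge. Then $S_c \setminus \{c\}$ is open in $E^1_{\mathrm{et}}$, being the image of a local section of a local homeomorphism. Let $F^1$ be the set $E^1$ with the topology generated by its open sets together with the sets $S_c$. This topology is Hausdorff and second countable, and it induces the original topology on $E^1_{\mathrm{et}}$ and on each $S_c$. So $r$ is a local homeomorphism on $F^1$, and we let $j$ be the identity.
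\end{proof}

\begin{example}[$C^*$-algebras of Self-Similar Sets]
Let $\gamma_1,\ldots,\gamma_n$ be continuous self-maps of a compact metric space $K$. Let $E^0 := K$ and $E^1 := \{(\gamma_k(v),v) : v \in K,\ 1 \leq k \leq n\}$, let $s$ and $r$ be the two projections, and put $\lambda_v := \sum_k\delta_{(\gamma_k(v),v)}$. When $K$ is the self-similar set of a system of contractions, $C^*(\Q)$ is the algebra of Kajiwara and Watatani \cite{KW2}. By Proposition~\ref{resolutions}(1), it is the algebra of the topological graph with edge space
$$\bigsqcup_{k=1}^n \{ v \in K : \gamma_k(v) \neq \gamma_l(v) \text{ for all } l<k\}.$$
No separation condition and no restriction on the branch set is required.
\end{example}

\begin{example}[$C^*$-algebras of Julia Sets]
Let $f$ be a polynomial of degree at least two whose Julia set $J$ is connected and locally connected. The algebra of $f$ on $J$ defined in \cite{KW1} is $C^*(\Q)$, where $E^0=E^1=J$, $s=\mathrm{id}$, $r=f|_J$, and the weights are the local degrees. The map $r$ is a local homeomorphism away from the critical points.

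Let $c \in J$ be critical, and choose coordinates near $c$ and $f(c)$ in which $f(z)=z^n$. Since $J$ is locally connected, an external ray lands at $f(c)$ \cite[\S18]{Mil}. Slitting a small disc about $f(c)$ along the final arc of this ray leaves a simply connected domain, on which there is a continuous $n$-th root. The slit meets $J$ only at $f(c)$, so this root extends to a local section of $r$ through $c$. By Proposition~\ref{resolutions}(4), $C^*(\Q)$ is gauge-equivariantly isomorphic to the algebra of a topological graph with vertex space $J$.
\end{example}

We end by showing that quiver algebras form a strictly larger class than topological graph algebras.

\begin{theorem} \label{no-model}
There is a topological quiver $\Q$ whose vertex and edge spaces are finite complexes, and whose range map is a five-sheeted branched covering onto its image, such that $C^*(\Q)$ is not isomorphic to the $C^*$-algebra of any Hausdorff \'etale groupoid with abelian isotropy groups. In particular, $C^*(\Q)$ is not isomorphic to the $C^*$-algebra of any topological graph.
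\end{theorem}

\begin{proof}
Let $\Gamma$ be the alternating group on five letters, and let $Z$ be the $4$-skeleton of a model of $B\Gamma$ with finitely many cells in each dimension. Let $\tilde Z \to Z$ be the five-sheeted covering given by the natural action. The functions on its fibers form a Hermitian vector bundle $\C \oplus W$, where $\C$ consists of the constants and $W$ has rank four.

Since $\Gamma$ is finite and perfect, $H^2(Z;\Z)=0$, so every complex line bundle over $Z$ is trivial. On the other hand, $W$ is not trivial. Indeed, the representation defining $W$ restricts on a subgroup of order three to $1 \oplus 1 \oplus \chi \oplus \overline\chi$ with $\chi$ faithful. The second Chern class of this restriction is $-c_1(\chi)^2 \neq 0$, and $H^4(B\Gamma;\Z) \to H^4(Z;\Z)$ is injective.

\smallskip
\noindent \emph{The quiver:} Let $S := Z \times [0,1]$, and let $\tilde S$ be obtained from $\tilde Z \times [0,1]$ by collapsing each fiber over $Z \times \{0\}$ to a point. Put $E^0 := S \sqcup \tilde S$ and $E^1 := \tilde S$. Let $s$ be the inclusion, let $r : \tilde S \to S$ be the projection, and give each nonempty fiber its uniform probability measure. The correspondence $X = C(\tilde S)$ consists of the sections of $\C \oplus W$ over $S$ whose $W$-component vanishes on $Z \times \{0\}$.

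Represent $X$ on the Hilbert module $C(S) \oplus X$ by $\pi(a) := a|_S \oplus \phi(a)$ and $\psi(\xi)(b,\eta) := (0,\xi b)$. This representation is injective and admits a gauge action. It is coisometric on $J_X$, because $J_X \subseteq C(\tilde S)$. So it is faithful on $C^*(\Q)$ by the Gauge-Invariant Uniqueness Theorem \cite[\S4]{MT}. Its image is $\K(C(S) \oplus X)+\pi(A)$. Thus $C^*(\Q)$ is the algebra of continuous sections $f$ of $\operatorname{End}(\C^2 \oplus W)$ over $S$ such that
$$f(z,0) \in M_2(\C) \oplus \C 1_W \qquad \text{for all } z \in Z.$$

\smallskip
\noindent \emph{The diagonal of a groupoid:} Suppose that $C^*(\Q) = C^*(\mathcal G)$ for a groupoid $\mathcal{G}$ as in the statement, and let $D := C_0(\mathcal G^{(0)})$. A finite-dimensional irreducible representation of $C^*(\mathcal G)$ splits into eigenspaces $H_x$ for $D$, indexed by units $x$. A function supported in a bisection and equal to $1$ at $\gamma$ induces a unitary from the eigenspace at the source of $\gamma$ to the eigenspace at its range, and this unitary depends only on $\gamma$. By irreducibility, the units with $H_x \neq 0$ form a single orbit, and each such $H_x$ is an irreducible representation of the isotropy group at $x$. Hence $\dim H_x=1$.

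It follows that the image $D(z,t)$ of $D$ under evaluation at $(z,t)$ is maximal abelian in $M_6(\C)$ whenever $t>0$. At $(z,0)$ there are irreducible representations of dimensions two and one. Their orbits have different sizes, so they are disjoint, and therefore $1_W \in D(z,0)$.

\smallskip
\noindent \emph{The contradiction:} Lift $1_W \in D(z,0)$ to a self-adjoint element of $D$. Near $(z,0)$ its values are within $1/4$ of $1_W$, so their spectral projections for $(1/2,\infty)$ vary continuously and lie within $1/2$ of $1_W$. By compactness there is $t>0$ such that every $D(z,t)$ contains a projection $e_z$ with $\|e_z-1_W\|<1/2$. Commuting projections at distance less than one are equal, so $e_z$ is unique, and hence it depends continuously on $z$. The ranges of the $e_z$ form a vector bundle isomorphic to $W$.

The minimal projections of $D(z,t)$ under $e_z$ form a four-sheeted covering of $Z$, since locally they are spectral projections of an element of $D$ with simple spectrum. Every action of $\Gamma = \pi_1(Z)$ on four points is trivial, so this covering is trivial. Then $W$ is a direct sum of line bundles, and it is therefore trivial. This contradiction completes the proof.
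\end{proof}

\end{document}
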